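\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\adj}{\operatorname{adj}}
\newcounter{stelling}
\newcommand{\st}[1]{\par\vspace{4mm}\refstepcounter{stelling}\noindent
{\bf Theorem \thestelling.} {\sl #1}\par\vspace{4mm}}

\begin{document}

\begin{center}
{\Large DIFFERENTIAL EQUATIONS OF LEAST ORDER\\ FOR\\
\vspace{2mm}GENERALIZED JACOBI POLYNOMIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We determine all differential operators of finite order whose eigenfunctions
include the polynomials orthogonal with respect to a Jacobi weight with point
masses $M$ and $N$ at the endpoints. No assumption is made on the way the operator
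depends on the masses.

If $\al$ and $\be$ are nonnegative integers and $M,N>0$, the least order is
$2(\al+\be+3-c)$, where $c$ is the degree of the greatest common divisor of two
explicit polynomials. For $\al=\be$ this is $2\al+4$ if $M=N$ and $4\al+6$
otherwise. For $\al\ne\be$ it is $2\al+2\be+6$, except on an explicit curve in the
$(M,N)$-plane, where it is $2\al+2\be+4$, and at finitely many points, which we
count, where it is $2\al+2\be+2$.

When derivatives of the delta function are allowed, we bound the least order from
below and decide exactly when the known upper bound is attained. Together with a
theorem of Castillo and Shapiro, our results give for every order the complete list
of positive measures which solve Krall's problem in that order.
\end{abstract}

\vspace{5mm}

{\bf AMS Subject Classification :} Primary 33C45, Secondary 33C47, 34L10

\section{Introduction}

In 1938 H.L.~Krall \cite{Krall38} asked for the orthogonal polynomials
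$\{p_n\}_{n=0}^{\infty}$ which satisfy an equation
\begin{equation}\label{spec}
Lp_n=F_np_n,\quad n=0,1,2,\ldots,
\end{equation}
where $L$ is a nonscalar differential operator of finite order, independent of $n$,
and the $F_n$ are constants. He showed that the order is even, and he settled the
fourth order case in \cite{Krall40}. A sixth order example was given by
L.L.~Littlejohn \cite{Lit}; see \cite{EKLW} for a survey. The smallest order of such
an operator will be called the \emph{least order} of the polynomials.

T.H.~Koornwinder \cite{Koorn} introduced the polynomials $P_n^{\al,\be,M,N}(x)$,
orthogonal on $[-1,1]$ with respect to
\begin{equation}\label{weight}
\frac{\G(\al+\be+2)}{2^{\al+\be+1}\G(\al+1)\G(\be+1)}(1-x)^{\al}(1+x)^{\be}
+M\delta(x+1)+N\delta(x-1),
\end{equation}
where $\al,\be>-1$ and $M,N\ge0$. For $\be=\al$ and $N=M>0$, R.~Koekoek \cite{K94}
found all equations which are the classical one plus $M$ times an expression free of
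$M$. Among them there is one of finite order precisely when $\al$ is a nonnegative
integer, and its order is $2\al+4$. The same order occurs for a single mass, both for
the Laguerre weight \cite{KK91} and for the Jacobi weight \cite{Zh}. For two masses
and nonnegative integers $\al,\be$, J.~Koekoek and R.~Koekoek \cite{KK00} obtained an
equation of order $2\al+2\be+6$, which is linear in $M$, $N$ and $MN$; see also
\cite{Mar}. Since the dependence on the masses is prescribed in \cite{K94,KK00}, these
results do not tell what the least order is for given $M$ and $N$.

F.A.~Gr\"unbaum, L.~Haine, E.~Horozov and M.~Yakimov \cite{GHH,GY} showed that
derivatives of the delta function may be added as well. P.~Iliev \cite{Il11,Il13}
constructed explicit algebras of operators for such families. In the Laguerre case he
proved that his algebra contains all operators if there is a single mass or if the
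parameters are generic, and he gave an example in which it does not. A.J.~Dur\'an and
M.D.~de la Iglesia \cite{DI1} gave an upper bound for the least order in the Jacobi
case and lowered it in some special cases. They report computational evidence that
the bound, which is $2\al+2\be+6$ for (\ref{weight}), is attained except for special
values of the parameters \cite{DI1,DI2}.

Recently K.~Castillo and B.~Shapiro \cite{CS} classified the polynomials which satisfy
(\ref{spec}) for an operator of some order. For compactly supported positive measures
this had been done by K.H.~Kwon and D.W.~Lee \cite{KL}.

In this paper we ask which orders and which operators occur. For the weight
(\ref{weight}) with two masses we find all operators and the least order for all
values of the masses (theorems 1 and 2). This proves the statement suggested by the
computations in \cite{DI2} and identifies all exceptions to it. The case of
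\cite{K94} is not the only one: exceptional positive masses exist for every pair of
nonnegative integers $\al,\be$. In theorem 3 we admit arbitrary derivatives of the
delta function, in the Jacobi and in the Laguerre case, and give a necessary and
sufficient condition for the upper bound to be the least order. If such derivatives
are present and the condition fails, we obtain bounds for the least order but no
closed formula. In the last section we list the positive measures of each least order.

Two of our tools are borrowed. The first order operators $R_e$ below are, up to
constants, the $\mathcal D$-operators of Dur\'an \cite{Du}. The algebra $\cA_0$ in
theorem 3 is the one considered in \cite{GHH,Il11,Il13}. For another construction of
operators for classical weights with point masses we refer to \cite{KLY}.

\section{Some classical formulas}

We write $\partial=d/dx$ and treat two cases together. In the \emph{Jacobi case} $w$
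is the first term of (\ref{weight}), $P_n=P_n^{(\al,\be)}$, and
$$\rho=\al+\be+1,\quad \la_n=n(n+\rho),\quad s_n=n+\tfrac12\rho,\quad
D=(x^2-1)\partial^2+\bigl((\rho+1)x+\al-\be\bigr)\partial .$$
In the \emph{Laguerre case} $w=x^{\al}e^{-x}/\G(\al+1)$, $P_n=L_n^{(\al)}$, and
$$\la_n=n,\quad s_n=\tfrac12,\quad D=-x\partial^2-(\al+1-x)\partial .$$
In both cases $DP_n=\la_nP_n$. We put $h_n=\langle w,P_n^2\rangle$ and
$K_n(x,y)=\sum_{j<n}P_j(x)P_j(y)/h_j$. The standard facts which we use can be found in
\cite{Szego}.

The endpoints $e=1,-1$ (Jacobi) and $e=0$ (Laguerre) have the exponents $\al_1=\al$,
$\al_{-1}=\be$ and $\al_0=\al$. We call $e$ \emph{integral} if $\al_e$ is a nonnegative
integer. By the hypergeometric representation, $P_n^{(j)}(e)/P_n(e)$ is a polynomial of
exact degree $j$ in $\la_n$. Hence the functionals $p\mapsto(g(D)p)(e)$, where $g$ is a
polynomial of degree at most $j$, are exactly the linear combinations of
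$p(e),\ldots,p^{(j)}(e)$.

For an integral endpoint we have
\begin{equation}\label{W}
P_n(e)^2/h_n=2s_nW_e(\la_n),
\end{equation}
where $W_e$ is the polynomial of degree $\al_e$ given by
$$W_{\pm1}(\la)=\frac{1}{\al_{\pm1}!\,(\al_{\mp1}+1)_{\al_{\pm1}+1}}
\prod_{j=1}^{\al_{\pm1}}\bigl(\la+j(\rho-j)\bigr),\qquad
W_0(\la)=\frac{(\la+1)_{\al}}{\al!}.$$
Note that $\la_n+j(\rho-j)=(n+j)(n+\rho-j)$. Summation of (\ref{W}) gives
\begin{equation}\label{Kee}
K_n(1,1)=\frac{n(n+\be)}{\al+1}W_1(\la_n),\qquad
K_n(-1,-1)=\frac{n(n+\al)}{\be+1}W_{-1}(\la_n).
\end{equation}
Let $R_{\pm1}=(x\pm1)\partial$ and $R_0=-\partial$, and let $\kappa_n=n$ in the Jacobi
case and $\kappa_n=0$ in the Laguerre case. Then for an integral endpoint
\begin{equation}\label{R}
P_n(e)K_n(x,e)=W_e(\la_n)(R_e-\kappa_n)P_n(x).
\end{equation}
For $e=0$ this is the formula $P_n'=-\sum_{j<n}P_j$. For $e=1$ both sides have degree
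less than $n$ and are orthogonal to $(1-x)p(x)$ for $\deg p\le n-2$, so they are
proportional. They agree at $x=1$ by (\ref{Kee}) and $P_n'(1)=\la_nP_n(1)/(2\al+2)$. The
case $e=-1$ follows by symmetry.

If both $1$ and $-1$ are integral we put $z_n=(-1)^n(n+1)_{\rho-1}/\rho!$. Then
\begin{equation}\label{z}
\begin{gathered}
P_n(1)P_n(-1)/h_n=2s_nz_n,\qquad z_nP_n(e)=W_e(\la_n)P_n(-e),\\
K_n(1,-1)=-nz_n,\qquad (n+1)z_{n+1}=-(n+\rho)z_n .
\end{gathered}
\end{equation}

Finally we need two summation formulas for the Jacobi case. The polynomials in $\la_n$
are the polynomials in $n$ which are invariant under $n\mapsto-\rho-n$. We call a
polynomial $\gamma(n)$ \emph{balanced} if $\gamma(1-\rho-n)=\gamma(n)$. For balanced
$\gamma$ the left-hand sides of
\begin{equation}\label{kg}
\gamma(n+1)-\gamma(n)=2s_nk(\la_n),\qquad
(n+\rho)\gamma(n+1)+n\gamma(n)=2s_ng(\la_n)
\end{equation}
change sign under $n\mapsto-\rho-n$, so (\ref{kg}) defines polynomials $k$ and $g$. If
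$\deg\gamma=2m$, then $\deg g=m$ and, for $m\ge1$, $\deg k=m-1$. So $\gamma\mapsto g$ is
a bijection onto $\CC[\la]$, and $\gamma\mapsto k$ is surjective with the constants as
kernel. By telescoping,
\begin{equation}\label{sums}
\sum_{j<n}2s_jk(\la_j)=\gamma(n)-\gamma(0),\qquad
\sum_{j<n}2s_jz_jg(\la_j)=-nz_n\gamma(n).
\end{equation}
Moreover, $\gamma(n)+s_nk(\la_n)$ and $-n\gamma(n)+s_ng(\la_n)$ are invariant under
$n\mapsto-\rho-n$, and so they are polynomials in $\la_n$.

\section{The differential equations}

Let $I$ be a nonempty set of integral endpoints and let
\begin{equation}\label{u}
u=w+\sum_{e\in I}\sum_{j=0}^{d_e-1}M_{e,j}\,\delta^{(j)}(x-e),\qquad
d_e\ge1,\quad M_{e,j}\in\CC,\quad M_{e,d_e-1}\ne0 .
\end{equation}
We assume that $u$ is regular, that is, it has orthogonal polynomials $p_n$ of degree
$n$ with $\langle u,p_n^2\rangle\ne0$. Let $\cA$ be the algebra of all sequences
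$\{F_n\}$ for which (\ref{spec}) holds with a differential operator $L$ of finite order;
here scalar operators are allowed. The operator $L$ is determined by $\{F_n\}$, and its
coefficients are necessarily polynomials.

For a polynomial $p$ let $Ep$ be the column vector with the components $(D^ip)(e)$,
$e\in I$, $0\le i<d_e$. Then
$$\langle u,pq\rangle=\langle w,pq\rangle+(Ep)^TH\,Eq,$$
where $H$ is symmetric and block diagonal, with one block for each $e\in I$. It is
invertible, since in the basis of derivatives each block is antitriangular with nonzero
antidiagonal. We put
$$v_n=EP_n,\qquad \G_n=H^{-1}+\sum_{j<n}\frac{v_jv_j^T}{h_j},\qquad
\tau(n)=\det(H\G_n).$$
The Gram determinant of $P_0,\ldots,P_{n-1}$ with respect to $u$ is
$h_0\cdots h_{n-1}\tau(n)$. So $\tau(n)\ne0$ for $n\ge0$.

For the weight (\ref{weight}) with nonnegative integers $\al,\be$ and $MN\ne0$ we have
$H=\operatorname{diag}(N,M)$ and
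\begin{equation}\label{tau}
\tau(n)=\bigl(1+NK_n(1,1)\bigr)\bigl(1+MK_n(-1,-1)\bigr)-MNn^2z_n^2 ,
\end{equation}
a polynomial in $n$ of degree $2(\al+\be+2)$. We also need the polynomials
\begin{equation}\label{AB}
A(\la)=1+\frac{N\la W_1(\la)}{\al+1},\qquad B(\la)=1+\frac{M\la W_{-1}(\la)}{\be+1},
\end{equation}
which occur, up to normalization, in Koornwinder's formula for $P_n^{\al,\be,M,N}$.

\st{Let $\al,\be$ be nonnegative integers and let $M,N>0$, or more generally let $M,N$ be
nonzero complex numbers for which (\ref{weight}) is regular. Let $C=\gcd(A,B)$ with
$C(0)=1$, and let $c=\deg C$. Up to an additive constant, the operators of finite order
having the polynomials $P_n^{\al,\be,M,N}$ as eigenfunctions are exactly
\begin{equation}\label{L2}
L=f(D)-[R_1,g_1(D)]\,W_1(D)-[R_{-1},g_{-1}(D)]\,W_{-1}(D).
\end{equation}
Here $\Psi=\psi/C$ with an arbitrary polynomial $\psi$, $k_1=NB\Psi$, $k_{-1}=MA\Psi$,
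and $f,g_1,g_{-1}$ are the polynomials which vanish at $0$ and satisfy, for $n\ge1$,
\begin{gather}
f(\la_n)-f(\la_{n-1})=\tau(n)\bigl[(n+\rho)\Psi(\la_n)+(n-1)\Psi(\la_{n-1})\bigr],\label{f}\\
g_e(\la_n)=(n+\rho)k_e(\la_n)+\sum_{j=1}^{n-1}(2j+\rho)k_e(\la_j).\label{g}
\end{gather}
The eigenvalues are $f(\la_n)$, and for $\psi\ne0$ the order of $L$ is
$2(\al+\be+3-c+\deg\psi)$. In particular the least order is $2(\al+\be+3-c)$, and the
operator of that order is unique up to a constant factor and an additive constant.}

The proof is given in section 4. The next theorem, proved in section 5, determines $c$.
By the reflection $x\mapsto-x$ we may assume that $\al\ge\be$. For $\al>\be$ we define
polynomials of degree $\be+1$ and $\al-\be$ by
$$a(\la)=\frac{\la W_{-1}(\la)}{\be+1},\qquad
Q(\la)=\frac{(\be+1)W_1(\la)}{(\al+1)W_{-1}(\la)} .$$

\st{Let $\al\ge\be$ be nonnegative integers and let $M,N>0$. If $\al=\be$, then $c=\al+1$
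for $M=N$ and $c=0$ for $M\ne N$. If $\al>\be$, then $c\le2$, and $c>0$ if and only if
\begin{equation}\label{curve}
M=-\frac{1}{a(\eta)},\qquad N=-\frac{1}{a(\eta)Q(\eta)}
\end{equation}
for some $\eta\in\CC$. This $\eta$ is unique up to complex conjugation. We have $c=1$ if
it is real and $c=2$ if it is not. The pairs with $c=1$ form a nonempty curve,
parametrized by the real $\eta$ with $a(\eta)<0<Q(\eta)$. The number of pairs with $c=2$
is
$$\nu(\al,\be)=\#\Bigl\{(i,j)\in\mathbb{Z}^2:\ i\ \mbox{even},\ j\ \mbox{odd},\
0<\frac{i}{\al-\be}<\frac{j}{\be+1}<1\Bigr\}.$$}

For $\al=\be$ and $M=N$ it follows that the equation of order $2\al+4$ in \cite{K94} is
the only one of least order, and (\ref{L2}) gives all other equations of the form
(\ref{spec}).

We return to the general functional (\ref{u}). We call a sequence of vectors $y_n$
\emph{admissible} if its components have the form
\begin{equation}\label{adm}
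(y_n)_{e,i}=g_{e,i}(\la_n)P_n(e)
\end{equation}
with polynomials $g_{e,i}$. In section 6 we will see that $\tau(n)$ is a polynomial in
$n$ and that $\adj(\G_n)v_n$ is admissible, say with polynomials $q_{e,i}$. Let $C$ be
the greatest common divisor of the $q_{e,i}$, with $C(0)=1$. For two masses this agrees
with the notation of theorem 1, by (\ref{q2}) below. We put
$$\mu=\sum_{e\in I}d_e(\al_e+d_e),\qquad
\cA_0=\bigl\{f\in\CC[\la]:\ \tau(n)\mbox{ divides }f(\la_n)-f(\la_{n-1})
\mbox{ in }\CC[n]\bigr\},$$
and we identify a polynomial $f$ with the sequence $\{f(\la_n)\}$.

\st{Let $u$ be a regular functional of the form (\ref{u}).

{\rm(i)} We have $\cA\subset\CC[\la]$. The operator belonging to a nonconstant $f\in\cA$
has order $2\deg f$, and $\deg f\ge\al_e+2d_e$ for every $e\in I$.

{\rm(ii)} We have $\cA_0\subset\cA$, with equality if and only if $C=1$. The least order
equals $2\mu+2$ if $C=1$, and it is at most $2\mu$ otherwise.}

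The inclusion $\cA_0\subset\cA$ and the upper bound $2\mu+2$ correspond to the
constructions in \cite{Il11,Il13,DI1}, and equality for generic parameters in the
Laguerre case is in \cite{Il13}. The proof in section 6 does not use these results.

Theorems 1 and 3 rest on one criterion. Given a sequence $\{F_n\}$ with $F_0=0$, we define
$$S_n=\sum_{m=1}^n(F_m-F_{m-1})\G_m^{-1},\qquad y_n=S_nv_n,\qquad
Y_n=\sum_{j<n}\frac{y_jv_j^T}{h_j}.$$
Induction on $n$ gives the first of the identities
\begin{equation}\label{SY}
S_n\G_n=Y_n+F_n,\qquad \G_ny_n=(Y_n^T+F_n)v_n ,
\end{equation}
where a scalar stands for a multiple of the identity matrix. The second one follows by
transposition, since $S_n$ and $\G_n$ are symmetric.

\par\vspace{4mm}\noindent
{\bf Lemma.} {\sl The sequence $\{F_n\}$ belongs to $\cA$ if and only if $y_n$ is
admissible. In that case $F_n=f(\la_n)$ for a polynomial $f$ and, in the notation of
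(\ref{adm}),
\begin{equation}\label{L}
L=f(D)-T,\qquad
T=\sum_{e,i}\bigl(D^iR_e\,g_{e,i}(D)-g_{e,i}(D)R_eD^i\bigr)W_e(D).
\end{equation}}
\par\vspace{2mm}

To prove this, let $L$ be the linear map on polynomials defined by (\ref{spec}), and let
$\Pi_m$ be the $u$-orthogonal projection onto the polynomials of degree less than $m$. For
$m\le n$ we have
$$\Pi_mP_n=\sum_{j<m}\frac{P_j}{h_j}\,v_j^T\G_m^{-1}v_n .$$
Indeed, $E$ maps the right-hand side to $(\G_m-H^{-1})\G_m^{-1}v_n$. So its $u$-product
with a polynomial $q$ of degree less than $m$ is $v_n^THEq=\langle u,P_nq\rangle$. On
polynomials of degree at most $n$ we have $L=F_n-\sum_{m=1}^n(F_m-F_{m-1})\Pi_m$.
Therefore
\begin{equation}\label{LP}
LP_n=F_nP_n-\sum_{j<n}\frac{P_j}{h_j}\bigl(v_j^Ty_n-y_j^Tv_n\bigr),\qquad
ELP_n=H^{-1}y_n .
\end{equation}
If $L$ is a differential operator of finite order, then $ELP_n$ is admissible. Since $H$
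is block diagonal, so is $y_n$.

Conversely, let $y_n$ be admissible. By (\ref{R}) the component $(e,i)$ contributes
$$W_e(\la_n)\bigl[g_{e,i}(\la_n)D^i-\la_n^i\,g_{e,i}(D)\bigr](R_e-\kappa_n)P_n$$
to the sum in (\ref{LP}). The terms with $\kappa_n$ cancel, so the sum equals $TP_n$, and
$(L+T)P_n=F_nP_n$. We evaluate this at a point $e\in I$. Both $(LP_n)(e)$, which is a
component of $H^{-1}y_n$, and $(TP_n)(e)$ are $P_n(e)$ times a polynomial in $\la_n$.
Hence $F_n=f(\la_n)$ and $L=f(D)-T$. This proves the lemma.

\section{Proof of theorem 1.}

We number the endpoints $1$ and $-1$ by the matrix indices $1$ and $2$, and we often omit
the argument $n$. Thus $v_n=(P_n(1),P_n(-1))^T$ and $\G_{12}=-nz_n$. With
$t=P_n(1)/P_n(-1)$, the formulas (\ref{Kee}) and (\ref{z}) give
\begin{equation}\label{GA}
\G_{11}-t\,\G_{12}=A(\la_n)/N,\qquad \G_{22}-t^{-1}\G_{12}=B(\la_n)/M .
\end{equation}
In other words
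\begin{equation}\label{q2}
\adj(\G_n)v_n=\bigl(P_n(1)B(\la_n)/M,\ P_n(-1)A(\la_n)/N\bigr)^T .
\end{equation}
So $A$ and $B$ do not both vanish at $\la_n$, and $C(\la_n)\ne0$ for $n\ge0$.

First we eliminate the eigenvalues. We claim that a sequence of vectors $y_n$ with $y_0=0$
comes from some $\{F_n\}$ with $F_0=0$ if and only if $\G_nY_n$ is symmetric for all $n$.
The condition is necessary, since $\G_nY_n=\G_nS_n\G_n-F_n\G_n$ by (\ref{SY}). Conversely,
$\G_{n+1}Y_{n+1}-\G_nY_n$ differs from $(\G_ny_n-Y_n^Tv_n)v_n^T/h_n$ by a symmetric
matrix. If the condition holds, $\G_ny_n-Y_n^Tv_n$ is therefore a multiple $F_nv_n$ of
$v_n$, and $F_0=0$. This is the second identity in (\ref{SY}), which determines $y_n$
recursively from $\{F_n\}$. So $y_n$ comes from $\{F_n\}$, as claimed.

By the lemma we must therefore find all admissible sequences
$$y_n=\bigl(g_1(\la_n)P_n(1),\ g_{-1}(\la_n)P_n(-1)\bigr)^T,\qquad g_{\pm1}(0)=0,$$
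for which $\G_nY_n$ is symmetric. Let $\gamma_e$ and $k_e$ correspond to $g_e$ under
(\ref{kg}). The condition $g_e(0)=0$ means that $\gamma_e(1)=0$. Hence $g_e$ and $k_e$
determine each other, and (\ref{kg}) gives
\begin{equation}\label{ggamma}
g_e(\la_n)=\gamma_e(n)+(n+\rho)k_e(\la_n),
\end{equation}
which is (\ref{g}). By (\ref{sums}) we have $Y_{12}=\G_{12}\gamma_1$ and
$Y_{21}=\G_{12}\gamma_{-1}$. Since $Y_0=0$, and $\G_{12}\ne0$ for $n\ge1$, the symmetry
condition becomes
\begin{equation}\label{sym}
\G_{11}\gamma_1-Y_{11}=\G_{22}\gamma_{-1}-Y_{22},\qquad n\ge1 .
\end{equation}
Both sides vanish for $n=1$. Let $\Delta$ be the forward difference in $n$. We have
$\Delta\G_{11}=t\,\Delta\G_{12}$ and
$\Delta Y_{11}=t\,\Delta Y_{12}=t\,\Delta(\G_{12}\gamma_1)$. So by (\ref{GA})
$$\Delta(\G_{11}\gamma_1-Y_{11})=(\G_{11}-t\,\G_{12})\Delta\gamma_1
=2s_nA(\la_n)k_1(\la_n)/N .$$
In the same way the difference of the right-hand side of (\ref{sym}) is
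$2s_nB(\la_n)k_{-1}(\la_n)/M$. Thus (\ref{sym}) is equivalent to the polynomial identity
$$MAk_1=NBk_{-1}.$$
Its solutions are $k_1=NB\Psi$ and $k_{-1}=MA\Psi$, where $C\Psi$ is a polynomial. Now
(\ref{L}) becomes (\ref{L2}).

Next we compute the eigenvalues. The first rows of $S_n\G_n=Y_n+F_n$ and $S_nv_n=y_n$ give
$$S_{11}\G_{12}+S_{12}\G_{22}=\G_{12}\gamma_1,\qquad S_{11}+t^{-1}S_{12}=g_1(\la_n).$$
Eliminating $S_{11}$ and using (\ref{GA}) and (\ref{ggamma}) we find
$S_{12}B(\la_n)/M=-(n+\rho)\G_{12}k_1(\la_n)$. The second rows give the analogous relation
with $A$. At least one of $A(\la_n)$ and $B(\la_n)$ is nonzero, so
$$S_{12}(n)=MN\,n(n+\rho)z_n\Psi(\la_n).$$
By (\ref{z}) this implies
$$S_{12}(n)-S_{12}(n-1)=MN\,nz_n\bigl[(n+\rho)\Psi(\la_n)+(n-1)\Psi(\la_{n-1})\bigr].$$
By the definition of $S_n$ the left-hand side is $(F_n-F_{n-1})MNnz_n/\tau(n)$. This
proves (\ref{f}).

Finally let $\psi\ne0$ and $r=\al+\be+3-c+\deg\psi$. The right-hand side of (\ref{f}) has
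degree $2r-1$ in $n$, so $\deg f=r$. Further $\deg g_e=\deg k_e+1=r-1-\al_e$, and
$[R_e,g_e(D)]$ has order at most $2\deg g_e$. So the last two terms of (\ref{L2}) have
order at most $2r-2$, and $L$ has order $2r$. This proves theorem 1.

\section{Proof of theorem 2.}

If $\al=\be$, then $MA-NB=M-N$, and the assertion is clear.

Let $\al>\be$. Then $B=1+Ma$ and $A=1+NaQ$, so $\eta$ is a common zero of $A$ and $B$ if
and only if (\ref{curve}) holds, that is,
$$a(\eta)=-1/M,\qquad Q(\eta)=M/N .$$
The zeros of $a$ are the numbers $-j(\rho-j)$ with $0\le j\le\be$. They lie in the interval
$J_a=[-\be(\al+1),0]$. The zeros of $Q$ are the same numbers with $\be<j\le\al$. They lie
in $J_Q=(-\infty,-\al(\be+1)]$. The two intervals are disjoint, and $J_Q$ lies to the left
of $J_a$.

At a multiple zero of $C$ both $a'$ and $Q'$ would vanish. This is impossible, because the
zeros of $a'$ lie in $J_a$ and those of $Q'$ lie in $J_Q$. Suppose next that $C$ has zeros
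$\eta$ and $\eta'$ with $\eta'\notin\{\eta,\bar\eta\}$. Then
$$\ell(x)=|\eta-x|^2-|\eta'-x|^2$$
is an affine function of the real variable $x$ which is not identically zero. If $\ell$ had
no zero in $J_a$, then all zeros of $a$ would be strictly closer to the same one of the
points $\eta,\eta'$, contrary to $|a(\eta)|=|a(\eta')|$. So $\ell$ has a zero in $J_a$. For
the same reason it has a zero in $J_Q$, which is a contradiction.

Since $C$ is real, it follows that $C$ is constant, or has one simple real zero, or has one
pair of simple nonreal zeros. The masses (\ref{curve}) are positive exactly when
$a(\eta)<0<Q(\eta)$. This holds for all small negative $\eta$, so the curve is not empty.

It remains to count the points $\eta$ in the upper half-plane with $a(\eta)<0<Q(\eta)$. Let
$\theta_Q(\eta)$ and $\theta_a(\eta)$ be the averages of $\arg(\eta-x)\in(0,\pi)$ over the
zeros $x$ of $Q$ and of $a$, counted with multiplicity. The map
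$\Theta=(\theta_Q,\theta_a)$ sends the upper half-plane into the open triangle
$0<\theta_Q<\theta_a<\pi$. Up to a positive factor its Jacobian is
$$\operatorname{Im}\Bigl(\frac{Q'(\eta)}{Q(\eta)}\,
\overline{\Bigl(\frac{a'(\eta)}{a(\eta)}\Bigr)}\Bigr)
=\sum_{Q(x)=0}\ \sum_{a(x')=0}
\frac{(x'-x)\operatorname{Im}\eta}{|\eta-x|^2|\eta-x'|^2}>0 .$$
If $\eta$ tends to a real point outside $J_Q$, then $\theta_Q\to0$. If it tends to a point
of $J_Q$, then $\theta_a\to\pi$. If $\eta\to\infty$, then $\theta_a-\theta_Q\to0$. So
$\Theta$ is a proper local diffeomorphism into the triangle, and hence a covering. Since
the triangle is simply connected, $\Theta$ is a bijection.

Now $a(\eta)<0<Q(\eta)$ means that $(\al-\be)\theta_Q=i\pi$ with $i$ even and
$(\be+1)\theta_a=j\pi$ with $j$ odd. This gives $\nu(\al,\be)$ points. They yield different
pairs $(M,N)$ by the uniqueness of $\eta$. This proves theorem 2.

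\section{Proof of theorem 3.}

If $I=\{1,-1\}$ we assume that $\al\ge\be$. If $I$ has one element, there are no
off-diagonal blocks, and all statements about them are to be ignored.

Let $\cE$ be the set of sequences of matrices whose diagonal blocks are polynomials in
$\la_n$, and whose off-diagonal blocks are $z_n$ times polynomials in $\la_n$. By (\ref{z})
we have $z_n^2=W_1(\la_n)W_{-1}(\la_n)$, so $\cE$ is an algebra. By the Cayley--Hamilton
theorem and Newton's identities, the adjugate of an element of $\cE$ lies in $\cE$, and its
determinant is a polynomial in $\la_n$. Also by (\ref{z}), the elements of $\cE$ map
admissible sequences to admissible sequences. By (\ref{sums}) and the remark following it,
for each $Z\in\cE$ there is a $Z^*\in\cE$ with
\begin{equation}\label{Zsum}
\sum_{j<n}2s_jZ_j=Z^*_n-s_nZ_n .
\end{equation}
In the Laguerre case this is obvious.

We write $v_nv_n^T/h_n=2s_n\Omega_n$, where $\Omega\in\cE$. Then (\ref{Zsum}) gives a
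$G\in\cE$ with
$$\G_n=G_n-s_n\Omega_n,\qquad \G_{n+1}=G_n+s_n\Omega_n .$$
Since $\Omega_n$ has rank one, the determinant and the adjugate of $G+\theta\Omega$ are
affine functions of $\theta$. Hence $\tau(n)$ is a polynomial in $n$, which is balanced in
the Jacobi case, and
$$\adj(G+\theta\Omega)=U+\theta V$$
with symmetric $U,V\in\cE$. By Cramer's rule $\adj(G+\theta\Omega)v$ does not depend on
$\theta$. So $V_nv_n=0$, and $\adj(\G_n)v_n=U_nv_n$ is admissible, as stated in section 3.

\medskip

\emph{Part} (i). The inclusion $\cA\subset\CC[\la]$ is part of the lemma. Put
$\varepsilon_{e,i}=i+(\al_e+1)/2$ and let $n\to\infty$. By (\ref{W}), the entry $(i,j)$ of
the diagonal block of $\G_n$ at $e$ is asymptotic to
$$\frac{b_e\,\la_n^{\al_e+1+i+j}}{\al_e+1+i+j},$$
where $b_e$ is the leading coefficient of $W_e$. By (\ref{sums}), the entries of the
off-diagonal blocks are $O(\la_n^{\varepsilon_{1,i}+\varepsilon_{-1,j}-1/2})$. So if we
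divide the row and the column $(e,i)$ by $\la_n^{\varepsilon_{e,i}}$, then $\G_n$ tends to a
block diagonal matrix whose blocks are nonzero multiples of Cauchy matrices. All minors of a
Cauchy matrix are nonzero. Therefore $\tau(n)$ is asymptotic to a nonzero multiple of
$\la_n^{\mu}$, and
$$(\G_n^{-1})_{(e,i),(e',j)}=\bigl(c_{ij}+o(1)\bigr)
\la_n^{-\varepsilon_{e,i}-\varepsilon_{e',j}} .$$
Here $c_{ij}=0$ for $e\ne e'$. For $e=e'$ the $c_{ij}$ are the entries of the inverse of the
limiting block at $e$, and none of them is zero.

Let $f\in\cA$ be monic of degree $r\ge1$ with $f(0)=0$. Since $y_n$ is admissible, $Y_n$ is
a sum of the form (\ref{Zsum}). By (\ref{SY}), the diagonal blocks of $S_n$ are then
rational in $n$, and the off-diagonal blocks are $(-1)^n$ times rational functions. We fix
$e\in I$ and put $m_{ij}=r-\al_e-1-i-j$. In the diagonal block at $e$ we have
$$(S_n-S_{n-1})_{ij}\sim rc_{ij}\,\la_n^{m_{ij}-1}(\la_n-\la_{n-1}).$$
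The difference of a rational function is never asymptotic to a nonzero multiple of $1/n$.
Hence $m_{ij}\ne0$ for $0\le i,j<d_e$, and
$$(S_n)_{ij}=\sigma_{ij}+\bigl(rc_{ij}/m_{ij}+o(1)\bigr)\la_n^{m_{ij}}$$
with constants $\sigma_{ij}$. An entry of an off-diagonal block alternates in sign, so it is
of the same size as its difference, which is
$O(\la_n^{r-1/2-\varepsilon_{e,i}-\varepsilon_{-e,j}})$. Since
$P_n(-e)/P_n(e)=O(\la_n^{(\al_{-e}-\al_e)/2})$, these entries contribute
$O(\la_n^{r-\al_e-i-3/2})$ to $g_{e,i}(\la_n)$. Thus $y_n=S_nv_n$ gives
\begin{equation}\label{gas}
g_{e,i}(\la_n)=\sum_j\sigma_{ij}\la_n^j
+\Bigl(r\sum_j\frac{c_{ij}}{m_{ij}}+o(1)\Bigr)\la_n^{r-\al_e-1-i}.
\end{equation}
The rational function $\sum_jc_{0j}/(x+j)$ is not identically zero and has at most $d_e-1$
zeros. By the definition of the $c_{0j}$ these are $x=\al_e+2,\ldots,\al_e+d_e$. So it does
not vanish at $x=\al_e+1-r$, and the coefficient of the last term in (\ref{gas}) is nonzero
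for $i=0$. If $r\le\al_e$, the polynomial $g_{e,0}(\la)-\sum_j\sigma_{0j}\la^j$ would be
nonzero and tend to zero, which is impossible. So $r\ge\al_e+1$. Since no $m_{ij}$ vanishes,
we conclude that $r\ge\al_e+2d_e$.

Now all $m_{ij}$ are positive, and (\ref{gas}) shows that $\deg g_{e,i}\le r-\al_e-1-i$. The
two products in each bracket of (\ref{L}) have the same leading term. So $T$ has order at
most $\max(2i+2\deg g_{e,i}+2\al_e)\le2r-2$, and $L$ has order $2r$. This proves (i).

\medskip

\emph{Part} (ii). In the Jacobi case, $f(\la_n)-f(\la_{n-1})$ runs through all polynomials
which change sign under $n\mapsto1-\rho-n$, and $\tau$ is balanced of degree $2\mu$. In the
Laguerre case it runs through all polynomials, and $\tau$ has degree $\mu$. In both cases the
degrees of the nonconstant elements of $\cA_0$ are exactly the integers greater than $\mu$.
So an algebra between $\cA_0$ and $\CC[\la]$ differs from $\cA_0$ if and only if it has a
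nonconstant element of degree at most $\mu$. By (i), the statement on the least order
therefore follows from the first statement of (ii), which we now prove.

Let $\phi_0,\phi_1$ be rational functions of $\la$, finite at all $\la_n$ with $n\ge0$, such
that
\begin{equation}\label{hyp}
Z=\phi_1U+\phi_0V\in\cE\quad\mbox{and}\quad\phi_0C\in\CC[\la].
\end{equation}
Define $\{F_n\}$ by $F_0=0$ and $F_n-F_{n-1}=\tau(n)\Phi(n)$, where
$$\Phi(n)=s_n\phi_1(\la_n)-\phi_0(\la_n)+s_{n-1}\phi_1(\la_{n-1})+\phi_0(\la_{n-1}).$$
We claim that $\{F_n\}\in\cA$. We have $S_n=\det H\sum_{m=1}^n\Phi(m)\adj\G_m$, where
$\adj\G_m=U_m-s_mV_m$ and $\adj\G_{m+1}=U_m+s_mV_m$. Further
$$(s\phi_1-\phi_0)(U-sV)+(s\phi_1+\phi_0)(U+sV)=2sZ .$$
Using this and (\ref{Zsum}) we obtain, with a constant $\sigma$ and with all other quantities
taken at $n$,
$$\frac{S_n}{\det H}=(s\phi_1-\phi_0)(U-sV)+Z^*-sZ+\sigma H
=Z^*-\phi_0U-s^2\phi_1V+\sigma H .$$
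Here the term $\sigma H$ comes from $\adj\G_0$. Since $Vv=0$ and $\phi_0Uv$ is admissible,
$S_nv_n$ is admissible. The claim follows from the lemma.

We first take $\phi_0=0$ and a polynomial $\phi_1$. By comparing leading terms we see that
$\Phi$ then runs through all polynomials which change sign under $n\mapsto1-\rho-n$ (Jacobi),
or through all polynomials (Laguerre). This proves $\cA_0\subset\cA$.

For the remaining two implications we need some preparation. If $I=\{1,-1\}$, then
\begin{equation}\label{tauone}
\tau(n)=1\quad\mbox{for}\quad n=0,-1,\ldots,-\be\quad\mbox{and for}\quad n=-\al .
\end{equation}
Indeed, the diagonal blocks of $\G_n-H^{-1}$ are balanced polynomials which vanish at $n=0$.
Their differences contain the factor $W_e(\la_n)$, which vanishes at $n=-1,\ldots,-\be$. So
they vanish at $n=0,\ldots,-\be$, and by symmetry at $n=-\al$. The off-diagonal blocks are
$(-1)^n(n)_\rho$ times polynomials, and the sign does not affect the determinant. This gives
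(\ref{tauone}).

Let $\Lambda_n$ be the diagonal matrix with $P_n(e)$ in position $(e,i)$, and write
$\hat X_n=\Lambda_n^{-1}X_n\Lambda_n$. For $X\in\cE$ the matrix $\hat X$ is a polynomial in
$\la$. It has the same diagonal blocks as $X$, and its block $(1,-1)$ is $W_{-1}$ times the
polynomial block $X_{1,-1}/z$. Let $\iota$, $\omega$ and $q$ be the vectors with the
components $\la^i$, $\la^iW_e(\la)$ and $q_{e,i}(\la)$. By (\ref{W}) and the symmetry of $U$
we have
\begin{equation}\label{hat}
\hat\Omega=\iota\,\omega^T,\qquad \hat U\iota=q,\qquad
(\omega^T\hat U)_{e,i}=W_e\,q_{e,i},\qquad
\adj(\hat\G_n)\,\iota(\la_n)=q(\la_n).
\end{equation}
The last identity is one between polynomials in $n$. Since $\iota$ has no zero, it shows that
$q(\la_n)=0$ implies $\tau(n)=0$, for any complex $n$.

\emph{Suppose that $C=1$}, and let $f\in\cA$ with $f(0)=0$. By (\ref{SY}),
$$\hat S_n\,\bigl[\hat\G_n\ \big|\ \iota(\la_n)\bigr]
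=\bigl[\hat Y_n+f(\la_n)\ \big|\ \Lambda_n^{-1}y_n\bigr],$$
and the right-hand side is a polynomial in $n$. Up to sign, the components of $q(\la_n)$ are
maximal minors of $[\hat\G_n\,|\,\iota]$. They have no common zero, so this matrix has full
rank for all complex $n$ and has a polynomial right inverse. Hence $\hat S_n$ is a polynomial
in $n$. Now
$$\bigl(f(\la_n)-f(\la_{n-1})\bigr)\hat\G_n^{-1}
=\hat S_n-\Lambda_n^{-1}\Lambda_{n-1}\hat S_{n-1}\Lambda_{n-1}^{-1}\Lambda_n .$$
The conjugation in the last term multiplies the off-diagonal blocks by
$(-(n+\al)/(n+\be))^{\pm1}$ and leaves the diagonal blocks unchanged. By (\ref{tauone}) the
right-hand side therefore has no pole at any zero of $\tau$. At such a zero $\hat\G_n$ has
corank one, because $[\hat\G_n\,|\,\iota]$ has full rank, and so $\adj\hat\G_n\ne0$. It
follows that $\tau(n)$ divides $f(\la_n)-f(\la_{n-1})$. Thus $\cA=\cA_0$.

\emph{Suppose that $C(\xi)=0$.} Then $\xi\ne\la_n$ for $n\ge0$. If $I=\{1,-1\}$, then also
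$W_{-1}(\xi)\ne0$ by (\ref{tauone}), since the zeros of $W_{-1}$ are
$\la_{-1},\ldots,\la_{-\be}$. We show that $\hat U(\xi)$ and $\hat V(\xi)$ are linearly
dependent. We may assume that $\hat U(\xi)\ne0$. By (\ref{hat}) we have $\hat U\iota=0$ and
$\omega^T\hat U=0$ at $\xi$. So $\hat G(\xi)$ has corank one, and $\hat U(\xi)=x_1x_2^T$, where
$x_1$ and $x_2$ are right and left null vectors of $\hat G(\xi)$ with
$x_2^T\iota=\omega^Tx_1=0$. They are then null vectors of $\hat G+\theta\iota\omega^T$ for
every $\theta$. The adjugate $\hat U+\theta\hat V$ of this matrix is therefore a multiple of
$x_1x_2^T$, which proves the dependence.

Choose $(\ell_0,\ell_1)\ne(0,0)$ such that $X=\ell_1U+\ell_0V$ satisfies $\hat X(\xi)=0$. Since
$W_{-1}(\xi)\ne0$ and $X$ is symmetric, we have $X/(\la-\xi)\in\cE$. So the functions
$\phi_j=\ell_j/(\la-\xi)$ satisfy (\ref{hyp}). The corresponding rational function $\Phi$ tends
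to zero as $n\to\infty$. It is not identically zero: for $\ell_1\ne0$ it is asymptotic to a
nonzero multiple of $1/n$, and for $\ell_1=0$ it equals $\phi_0(\la_{n-1})-\phi_0(\la_n)$. Hence
$\Phi$ is not a polynomial, and $\{F_n\}$ lies in $\cA$ but not in $\cA_0$. This proves
theorem 3.

\section{Differential equations of a given order}

We use the following result of Castillo and Shapiro \cite{CS}. Let the orthogonal polynomials
of a positive measure on the real line satisfy (\ref{spec}) with a nonscalar operator of finite
order. Then, up to an affine change of variable and a constant factor, the measure is a
Hermite, Laguerre or Jacobi weight, possibly with point masses at the finite endpoints, and a
mass can occur only at an integral endpoint.

Without masses the least order is $2$. For a single mass at $e$ the matrix $\G_n$ has size one,
so $C=1$, and theorem 3 gives the least order $2\al_e+4$. For two masses we apply theorems 1
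and 2. This yields the following.

\par\vspace{4mm}\noindent
{\bf Corollary.} {\sl Let $r\ge2$. Up to an affine change of variable and a constant factor, the
positive measures whose orthogonal polynomials have least order $2r$ are exactly the Laguerre
weight with $\al=r-2$ and a positive mass at $0$, and the weights (\ref{weight}) with
\begin{enumerate}
\item $\al=r-2$, $\be>-1$, $M=0$ and $N>0$;
\item $\al=\be=r-2$ and $M=N>0$;
\item integers $\al\ge\be\ge0$ with $\al+\be=r-3$, and $M,N>0$, where $M\ne N$ if $\al=\be$, and
$(M,N)$ is not of the form (\ref{curve}) if $\al>\be$;
\item integers $\al>\be\ge0$ with $\al+\be=r-2$, and $M,N>0$ given by (\ref{curve}) with real
$\eta$;
\item integers $\al>\be\ge0$ with $\al+\be=r-1$, and one of the $\nu(\al,\be)$ pairs $M,N>0$
given by (\ref{curve}) with nonreal $\eta$.
\end{enumerate}}
\par\vspace{2mm}

For $r=2$ the last three cases are empty, and we recover Krall's three families. The last case
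first occurs for $\al=6$ and $\be=1$. There is then exactly one pair of positive masses for
which the least order is $16$ instead of $20$.

For $r=3$ there are five families. Four of them are the Laguerre weight with $\al=1$ and the
cases 1, 2 and 3, which are covered by \cite{KK91,Zh,K94,Lit}. The fifth one comes from case 4
with $\al=1$ and $\be=0$, where $a(\la)=\la/2$ and $Q(\la)=(\la+1)/2$. Its weight is
$$\frac{1-x}{2}+M\delta(x+1)+\frac{2M^2}{M-2}\,\delta(x-1),\qquad M>2 .$$
The equation of \cite{KK00} has order eight for this weight. Theorem 1 with $\Psi=1/B$ gives,
after multiplication by $M-2$, the sixth order operator
$$\frac{M^2}{6}D^3-\frac{M^2}{3}D^2-\frac{(M-2)^2}{2}D
-M^2\bigl[(x+1)\partial,D\bigr](D+1)
-\frac{M}{4}\bigl[(x-1)\partial,\,MD^2+(5M-4)D\bigr],$$
where $D=(x^2-1)\partial^2+(3x+1)\partial$. Its eigenvalues are
$\frac16M^2\la_n^3-\frac13M^2\la_n^2-\frac12(M-2)^2\la_n$ with $\la_n=n(n+2)$.

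Dropping positivity in (\ref{u}) does not bring derivatives of the delta function into this
order. By theorem 3(i) they can occur only from order eight on.

\end{document}
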